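# Ordered Regenerating Codes and the Resiliency Capacity of Dynamic Distributed Storage Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much data a distributed storage system can protect from an omniscient adversary who controls $b$ nodes while nodes keep failing and being repaired. Pawar, El Rouayheb and Ramchandran gave an upper bound on this resiliency capacity and attained it when storage is unconstrained. We prove that their bound is the capacity for all system parameters, at every point of the storage–bandwidth tradeoff. Our codes are deterministic, make no errors, and survive an unlimited number of repairs. They rest on a new object, the *ordered regenerating code*, in which every node has predetermined content and can be rebuilt from any $d$ earlier nodes. Unlike exact-repair codes, these codes always meet the cut-set bound. They also give a lower bound on the secrecy capacity, which we prove optimal, for any number of eavesdropped nodes, in two explicit ranges of parameters.

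## I. Introduction

A *distributed storage system* (DSS) keeps a file on $n$ unreliable nodes, each of capacity $\alpha$, so that any $k$ of them can recover it. A failed node is replaced by a new one, which downloads $\beta$ units from each of $d$ helpers. Dimakis et al. [2] showed that the largest file that can be maintained in this way has size

$$\Phi_{k,d}(\alpha,\beta)=\sum_{i=1}^{k}\min\{(d-i+1)\beta,\ \alpha\}. \tag{1}$$

Their codes use *functional repair*: a new node need not store the data that was lost.

Repair also serves an intruder. A malicious helper can contaminate nodes that it does not control, and an eavesdropper on a new node sees more than that node stores. Pawar, El Rouayheb and Ramchandran [1] defined the *resiliency capacity* and the *secrecy capacity* of a DSS and bounded both from above. They attained their bounds for $d=n-1$ in the bandwidth-limited regime, where storage is free, and left the general expressions open.

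The obstacle is that each of the two standard families of codes lacks an essential property. Random network codes attain (1), but their repair messages in general carry no redundancy, so a new node cannot detect a lie. Exact-repair codes can be made to correct lies, but they fall short of (1) at interior points of the tradeoff [7], [8].

In this work we construct codes with both properties. We line up a long list of possible node contents and require that each can be rebuilt from any $d$ *earlier* ones, with messages that do not depend on the other helpers. Exact repair asks for this in both directions, and that has a cost. We show that asking for it in one direction costs nothing. This settles the resiliency capacity completely. It also settles the secrecy capacity over a large range of parameters, though not all of them.

The paper is organized as follows. Section II reviews earlier work, Section III describes the model, and Section IV summarizes the results. Section V constructs ordered regenerating codes. Sections VI and VII apply them to the omniscient adversary and to the eavesdropper. Section VIII concludes, and the Appendix proves the upper bounds on the secrecy capacity.

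## II. Related Work

Rashmi et al. [4] observed that if any $d-2b$ helper messages suffice for a repair, then $d$ messages correct $b$ errors. We use the same observation. With product-matrix codes [3] it attains the resiliency bound of [1] at the minimum-bandwidth point and, at low rates, at the minimum-storage point. Ye and Barg [5] covered the minimum-storage point at all rates. The same observation applies to cascade codes [6], which also meet the cut-set bound on a short segment next to that point. These are all exact-repair codes, whose limits are studied in [7]–[9].

The closest work on functional repair against an omniscient adversary is that of Kosut [10] and of Fan, Kosut and Wagner [11]. Their polytope codes discard up to $b+\lfloor b^2/4\rfloor+1$ messages in each repair. They also need the honest messages to determine the whole file, which limits the rate to $(d-b)\beta$. Rank-metric codes [12] handle an adversary who changes the content of a node only once. Deterministic functional-repair codes without an adversary appear in [13].

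For an eavesdropper, the bandwidth-limited regime was settled for every $d$ in [14]. Later work has concentrated on exact repair [15]–[18]. Our upper bounds share with [16], [17] the idea of charging a helper for the messages it has revealed.

Several ingredients of our construction are familiar. Restricting a bivariate polynomial to a line underlies the minimum-bandwidth codes of [3]. Spending one tensor factor on each node is usual in high-rate minimum-storage codes such as [5]. Our method of reusing labels is in the spirit of bounded time-stamps [20] and of Baker's shifting technique [21], and the outer secrecy code is the coset code of [19]. The main new ingredient is the change of coordinates in Lemma 5.

## III. Model

### A. Distributed Storage System

We follow [1]. A DSS $\mathcal D(n,k,d)$, with $k\le d<n$, operates at a point $(\alpha,\gamma)$, where $\gamma=d\beta$ and $\alpha,\beta>0$. A source encodes a uniformly distributed file $S$ onto $n$ nodes, possibly using random keys, and then leaves.

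Nodes fail one at a time, without end. Each replacement node contacts $d$ surviving nodes. Every helper sends a function of its content, and the new node stores a function of these messages. There is no other communication. A data collector that contacts any $k$ active nodes, at any time, must recover $S$.

The failures and the helper sets are arbitrary and public. The functions used may be nonlinear and may depend on the failures and helper sets so far. We write $C_v$ for the content of node $v$ and $D_v$ for its download, with $D_v=C_v$ for an initial node.

A code of block length $L>0$ stores at most $L\alpha$ bits per node and sends at most $L\beta$ bits per message. Its rate is $R=H(S)/L$. One block length must serve for the whole life of the system. Capacities are suprema of $R$ over all codes and all $L$.

### B. Intruder Model

*a) Active omniscient adversary.* Calvin knows the file, the code and all stored data. He controls $b$ nodes, where $2b<k$, and they may send arbitrary data to new nodes and to data collectors. The *resiliency capacity* $C_r(\alpha,\gamma)$ is the supremum of the rates at which every collector always decodes correctly. In [1] Calvin controls $b$ nodes in total. Our codes also withstand the stronger adversary of [11], who may seize a new node whenever one of his own fails.

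*b) Passive eavesdropper.* Eve chooses a set $E$ of $\ell$ nodes, where $1\le\ell<k$, and observes their downloads $D_E$. These nodes need not be active at the same time. The *secrecy capacity* $C_s(\alpha,\gamma)$ is the supremum of the rates at which $I(S;D_E)=0$ for all such $E$.

## IV. Results

Table I summarizes our results. We write $r=d-k+1$ and

$$\Psi(\alpha,\beta)=\sum_{i=\ell+1}^{k}\min\{(d-i+1)\beta,\ \alpha-\ell\beta\}. \tag{2}$$

| Intruder | Upper bound of [1] | This paper |
|---|---|---|
| Omniscient adversary | $\sum_{i=2b+1}^{k}\min\{(d-i+1)\beta,\alpha\}$ | The bound equals $C_r$ for all parameters (Theorem 9). |
| Eavesdropper | $\sum_{i=\ell+1}^{k}\min\{(d-i+1)\beta,\alpha\}$ | $C_s\ge\max_{0\le\beta'\le\beta}\Psi(\alpha,\beta')$ always, with equality in the ranges of Theorem 12. |

*Table I. Capacities of $\mathcal D(n,k,d)$.*

Thus an omniscient adversary costs exactly $2b$ nodes: the resiliency capacity is $\Phi_{k-2b,\,d-2b}(\alpha,\beta)$. An eavesdropper can cost more than $\ell$ nodes. The term $\alpha-\ell\beta$ in (2) reflects the fact that each helper reveals $\ell\beta$ units of its content to her.

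## V. Ordered Regenerating Codes

### A. Definition and Results

Let $V$ be the space of linear functions of a file over a finite field $\mathbb F$. We identify a collection of coded symbols with its span in $V$. Passing to a quotient of $V$ amounts to restricting the file to a subspace.

**Definition 1.** An *ordered regenerating code* with parameters $(k,d,\alpha,\beta)$ and $N$ labels consists of subspaces
$$L_t\subseteq P_t\subseteq V\quad(1\le t\le N),\qquad X_{it}\subseteq L_i\cap P_t\quad(1\le i<t\le N)$$
such that:

- **(O1)** $\dim L_t\le\alpha$ and $\dim X_{it}\le\beta$;
- **(O2)** $\dim\big(P_t/\sum_{i\in I}X_{it}\big)\le(d-|I|)\beta$ for all $I\subseteq\{1,\dots,t-1\}$ with $|I|\le d$;
- **(O3)** any $k$ of the spaces $L_t$ span $V$.

A node with label $t$ stores $L_t$, and a helper with a smaller label $i$ sends it $X_{it}$. By (O2), any $d$ such messages span $P_t$. They therefore determine both $L_t$ and all the other messages.

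**Lemma 2.** Let $t_1<\dots<t_j$ with $j\le d$. Modulo $L_{t_1}+\dots+L_{t_{j-1}}$, the space $P_{t_j}$ has dimension at most $(d-j+1)\beta$, and $L_{t_j}$ has dimension at most $\min\{(d-j+1)\beta,\alpha\}$. Hence
$$\dim\sum_{s=1}^jL_{t_s}\le\Phi_{j,d}(\alpha,\beta),\qquad \dim\sum_{s=1}^jP_{t_s}\le\sum_{s=1}^j(d-s+1)\beta .$$

*Proof.* The sum $L_{t_1}+\dots+L_{t_{j-1}}$ contains $X_{t_st_j}$ for all $s<j$. Apply (O2) and (O1). ∎

**Theorem 3 (Ordered codes meet the cut-set bound).** Fix $k\le d$, a number $N$ of labels, and a positive rational ratio. There are integers $\alpha,\beta$ in this ratio and a prime $p$ with the following property. Over every sufficiently large finite field of characteristic $p$, there is an ordered regenerating code with parameters $(k,d,\alpha,\beta)$, $N$ labels, and $\dim V=\Phi_{k,d}(\alpha,\beta)$.

We first explain the idea in the smallest interesting case.

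**Example 4.** Let $k=d=3$ and $\alpha=2\beta$, and work in characteristic $2$. The file is a polynomial $f=f_0(x)+yf_1(x)$ with $\deg f_0\le2$ and $\deg f_1\le1$, so it has five coefficients. Its restriction to a line is a quadratic, which three values determine.

Node $t$ stores the value and the derivative of $f$ at the point $(x_t,0)$ along the line $y=x-x_t$. Consider another line $y=a_1+a_2x$ whose coefficients are commuting matrices with square zero. It meets the line of node $t$ at a point within first-order distance of $(x_t,0)$, so node $t$ can evaluate $f$ there. Any three nodes can therefore rebuild the restriction of $f$ to any such *nilpotent* line.

The line of the next node is not nilpotent. However, we can take four copies of the system and change coordinates on the file, so that restriction to *any* line in the new coordinates is restriction to a nilpotent line in the old ones. We add the next node in the new coordinates, and repeat.

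### B. The Construction for $k=d$ and Prime $\alpha/\beta$

Let $\mathbb F$ have characteristic $p\le d$. For a finite-dimensional space $M$, we use two spaces of homogeneous polynomials of degree $d-1$ with coefficients in $M$:

- $\mathcal P(M)$, the forms in $u_1,u_2$, of dimension $d\dim M$;
- $\mathcal F(M)$, the forms in $u_1,u_2,y$ modulo $y^p$, of dimension $\sum_{j<p}(d-j)\dim M$.

A *pair* on a finite-dimensional space $U$ consists of two commuting operators $a=(a_1,a_2)$. It is *nilpotent* if $a_1^p=a_2^p=0$. Put $\omega_a=a_1u_1+a_2u_2$. For a form $g$ in $u_1,u_2,y$ with coefficients in $U\otimes M$, define
$$g|_a=g(u_1,u_2,\omega_a).$$
If $a$ is nilpotent, then $\omega_a^p=0$, so $f|_a$ is well defined for $f\in\mathcal F(U\otimes M)$.

A linear map defined for coefficients in $M$ extends to coefficients in $U\otimes M$ by acting as the identity on $U$. We do not change its name. A family of maps is *polynomial in $a$* if it has the form $\sum_{i,j}a_1^ia_2^j\otimes T_{ij}$, a finite sum in which the $T_{ij}$ do not depend on $U$ or $a$.

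Let $\mathcal O=\mathbb F[\xi_1,\xi_2]/(\xi_1^p,\xi_2^p)$. In characteristic $p$ the partial derivatives $\partial_1,\partial_2$ are well defined on $\mathcal O$, and they form a nilpotent pair. Given *any* pair $a$ on $U$, the operator
$$\lambda=1+a_1\xi_1+a_2\xi_2$$
on $U\otimes\mathcal O$ is invertible, because $(a_1\xi_1+a_2\xi_2)^p=0$. Define
$$a^*=(\lambda\partial_1\lambda^{-1},\ \lambda\partial_2\lambda^{-1}).$$
Being conjugate to $(\partial_1,\partial_2)$, this is a nilpotent pair on $U\otimes\mathcal O$.

Let $\sigma_a$ be the substitution $u_i\mapsto u_i+\xi_i\omega_a$ on $\mathcal P(U\otimes\mathcal O\otimes M)$. Its inverse is $u_i\mapsto u_i-\xi_i\lambda^{-1}\omega_a$. The maps $a^*$, $\sigma_a$ and $\sigma_a^{-1}$ are polynomial in $a$. For $a=0$ we have $a^*=(\partial_1,\partial_2)$ and $\sigma_a=1$.

**Lemma 5 (Change of coordinates).** There is a linear map $f\mapsto\hat f$, from $\mathcal F(\mathcal O\otimes M)$ to the forms of degree $d-1$ in $u_1,u_2,y$ with coefficients in $\mathcal O\otimes M$, with two properties.

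1. The map $f\mapsto\hat f\bmod y^p$ is a bijection of $\mathcal F(\mathcal O\otimes M)$.
2. For every pair $a$ on any space $U$, nilpotent or not, and every $f\in\mathcal F(U\otimes\mathcal O\otimes M)$,
$$\hat f|_a=\sigma_a\big(f|_{a^*}\big). \tag{3}$$

*Proof.* Write $f=\sum_{j<p}y^jf_j(u_1,u_2)$, and let $\nabla=u_1\partial_1+u_2\partial_2$. For $t<p$ set
$$F_t=(-1)^t\sum_{j=t}^{p-1}\frac{j!}{(j-t)!}\,\nabla^{j-t}f_j .$$
This is a form of degree $d-1-t$. Define
$$F=\sum_{t<p}y^tF_t,\qquad \hat f=F(u_1+\xi_1y,\ u_2+\xi_2y,\ y).$$

The map $f\mapsto F$ is triangular, with diagonal entries $(-1)^tt!\ne0$. The coefficient of $y^t$ in $\hat f$ is $F_t$ plus a linear function of $F_0,\dots,F_{t-1}$. This proves the first property.

For the second, note that $\nabla$ is a derivation with $\nabla(\lambda)=\omega_a$ and $\nabla(\omega_a)=0$. Therefore $\nabla^t(\lambda^{-1})=(-1)^tt!\,\omega_a^t\lambda^{-t-1}$. Since $\omega_{a^*}=\lambda\nabla\lambda^{-1}$, the Leibniz rule gives
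$$f|_{a^*}=\sum_j\lambda\nabla^j(\lambda^{-1}f_j)=\sum_{j}\sum_{t\le j}\binom jt(-1)^tt!\,(\lambda^{-1}\omega_a)^t\,\nabla^{j-t}f_j=F(u_1,u_2,\lambda^{-1}\omega_a).$$
The substitution $\sigma_a$ sends $\omega_a$ to $\lambda\omega_a$. So it sends the last expression to $F(u_1+\xi_1\omega_a,\,u_2+\xi_2\omega_a,\,\omega_a)$, which is $\hat f|_a$. ∎

**Proposition 6.** Let $p\le d\le N$, and let $\mathbb F$ have characteristic $p$ and at least $N$ elements. There is an ordered regenerating code with $N$ labels, $k=d$, $\beta=p^{2N}$, $\alpha=p\beta$ and $\dim V=\sum_{j<p}(d-j)\beta$.

*Proof.* Fix distinct $x_1,\dots,x_N\in\mathbb F$. We add the nodes one at a time.

*The invariant.* At stage $t$ the file is an element $f\in\mathcal F(M)$, where $\dim M=p^{2t}$. Each node $i\le t$ stores a linear function $C_i(f)$ consisting of $p\dim M$ symbols. We also maintain linear maps
$$\mu_i^a:\mathcal P(U\otimes M)\to U\otimes M\qquad(1\le i\le N),$$
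polynomial in $a$, such that the following hold for every nilpotent pair $a$ on any $U$.

- **(A)** For $i\le t$ and $f\in\mathcal F(U\otimes M)$, the value $\mu_i^a(f|_a)$ is a linear function of $C_i(f)$.
- **(B)** For $i>t$, we have $\mu_i^a(g)=g(1,x_i)$.
- **(C)** Any $d$ of the maps $\mu_i^a$ together form a bijection.

It suffices to check (C) for $a=0$. Indeed, let $\mu^a$ denote the $d$ maps taken together, and suppose that $\mu^0$ is invertible. Then $(\mu^0)^{-1}\mu^a-1$ is polynomial in $a$ with no constant term, so it is nilpotent.

At stage $0$ take $M=\mathbb F$. Then (C) is polynomial interpolation.

*Adding node $t$.* Take $p^2$ copies of stage $t-1$, so that the file is $f\in\mathcal F(M')$ with $M'=\mathcal O\otimes M$. The old nodes keep their contents $C_i(f)$. By Lemma 5 we may describe the file by $f'=\hat f\bmod y^p$ instead. Node $t$ stores the $p$ coefficients of
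$$C_t(f')=f'(1,\ x_t+s,\ s)\bmod s^p . \tag{4}$$

The maps for stage $t$ are as follows.

- For $i<t$, use $\mu_i^{a^*}\sigma_a^{-1}$.
- For $i=t$, use $g\mapsto g(1,x_t+\tau)$, where $\tau=(a_1+x_ta_2)(1+a_2+\dots+a_2^{p-1})$.
- For $i>t$, use $g\mapsto g(1,x_i)$.

All of these are polynomial in $a$, and (B) holds.

To check (A), let $a$ be nilpotent. Then $f'|_a=\hat f|_a$. For $i<t$, equation (3) shows that the new map sends $f'|_a$ to $\mu_i^{a^*}(f|_{a^*})$. Since $a^*$ is nilpotent, this is a linear function of $C_i(f)$, by (A) at stage $t-1$.

For $i=t$, we have $\tau^p=0$ and $a_1+a_2(x_t+\tau)=\tau$. So the new map sends $f'|_a$ to $f'(1,x_t+\tau,\tau)$, which is obtained by putting $s=\tau$ in (4).

To check (C), put $a=0$. The new maps are then exactly the maps of stage $t-1$ at the nilpotent pair $(\partial_1,\partial_2)$, for all $i\le N$. So (C) is inherited.

*Repairing node $t$.* Let $e$ be the scalar pair $(-x_t,1)$, and put
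$$g_t=f|_{e^*}\in\mathcal P(M').$$
Node $i<t$ sends $\mu_i^{e^*}(g_t)$, using the maps of stage $t-1$. This message has $\dim M'$ symbols, and by (A) node $i$ can compute it. By (3),
$$\sigma_e(g_t)=\hat f(u_1,\ u_2,\ u_2-x_tu_1).$$
Putting $u_1=1$ and $u_2=x_t+s$ and reducing modulo $s^p$ gives (4). So $g_t$ determines the content of node $t$.

*The code.* After stage $N$, let $L_t$, $P_t$ and $X_{it}$ be spanned by the coordinates of all copies of $C_t$, of $g_t$, and of the message from $i$ to $t$, respectively. The inclusions of Definition 1 and (O1) hold by construction.

For (O2), extend $I$ to a set of $d$ indices in $\{1,\dots,N\}$. By (C), the corresponding values $\mu_i^{e^*}(g_t)$ determine $g_t$. The indices outside $I$ contribute at most $(d-|I|)\beta$ symbols.

For (O3), take $U=\mathbb F[\epsilon]/(\epsilon^p)$ and $a=(\epsilon,0)$ at stage $N$. By (A) and (C), any $d$ nodes determine $(1\otimes f)|_a=\sum_{j<p}\epsilon^j\otimes u_1^jf_j$, and hence $f$. ∎

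### C. Proof of Theorem 3

For integers $0\le c\le d$ we have
$$\Phi_{d,d}(c\beta,\beta)=\sum_{j<c}(d-j)\beta. \tag{5}$$
Fix a prime $p\ge d$. We build codes with $N+d$ labels and discard the last $d$ labels at the end.

*Step 1: $k=d$ and $\alpha=c\beta$, for an integer $1\le c\le d$.* Put $h=p-c$ and $d'=d+h$, so that $d'\ge p$. Take the code of Proposition 6 with repair degree $d'$ and $N+d+h$ labels. Let $J=\{j_1<\dots<j_h\}$ be its last $h$ labels. For $t\notin J$, put
$$Z_t=\sum_{j\in J}X_{tj}\subseteq L_t .$$

We claim that $\dim Z_t=h\beta$, and that $Z_t$ meets $L_I=\sum_{i\in I}L_i$ trivially for every set $I$ of $d$ labels outside $J\cup\{t\}$.

To see this, apply (O2) to $P_{j_s}$ and the set $I\cup\{t,j_1,\dots,j_{s-1}\}$. Modulo $L_I+Z_t+L_{j_1}+\dots+L_{j_{s-1}}$, the space $L_{j_s}$ has dimension at most $(h-s)\beta$. The $d'$ nodes in $I\cup J$ span $V$, so
$$\dim(L_I+Z_t)\ge\dim V-\binom h2\beta .$$
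On the other hand, by (5) and $h\le p$,
$$\dim V=\Phi_{d',d'}(p\beta,\beta)=\Phi_{d,d'}(p\beta,\beta)+\binom{h+1}2\beta .$$
Lemma 2 gives $\dim L_I\le\Phi_{d,d'}(p\beta,\beta)$. Hence $\dim(L_I+Z_t)\ge\dim L_I+h\beta$, which proves the claim.

Now pass to $\bar V=V/\sum_{j\in J}P_j$ and discard the labels in $J$. Every $Z_t$ becomes zero, and we check the three conditions.

- The image of $L_t$ has dimension at most $(p-h)\beta=c\beta$, which gives (O1).
- For $I\subseteq\{1,\dots,t-1\}$ with $|I|\le d$, the claim shows that $Z_t\subseteq P_t$ meets $\sum_{i\in I}X_{it}$ trivially. So the bound in (O2) drops by $h\beta$, to $(d-|I|)\beta$.
- Any $d$ nodes span $\bar V$, since together with $J$ they span $V$.

By Lemma 2,
$$\dim\bar V\ge\sum_{j<p}(d'-j)\beta-\sum_{j<h}(d'-j)\beta=\Phi_{d,d}(c\beta,\beta),$$
and the same lemma gives the reverse inequality.

*Step 2: $k=d$ and any rational ratio.* Parameters and dimensions add under direct sums. The function $\Phi_{d,d}$ is linear on each cone $c\le\alpha/\beta\le c+1$, and it does not depend on $\alpha$ once $\alpha\ge d\beta$. So direct sums of the codes of Step 1, together with the zero code for $c=0$, give every rational ratio.

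*Step 3: $k<d$.* Let $K$ be a set of $k$ labels among the first $N$. Adding the last $d-k$ labels one at a time produces all of $V$. Lemma 2 therefore gives
$$\dim\sum_{t\in K}L_t\ge\Phi_{k,d}(\alpha,\beta).$$
Over a large field there is a subspace $Z$ of codimension $\Phi_{k,d}(\alpha,\beta)$ with $Z+\sum_{t\in K}L_t=V$ for all such $K$. To find it, choose its basis vectors one at a time, each outside the finitely many of these sums that are still proper subspaces. The quotient $V/Z$, with the first $N$ labels, is the required code. ∎

### D. An Unlimited Number of Repairs

An ordered code has finitely many labels, and a repair needs a label larger than those of the helpers. To run forever, we split the file into $Q$ blocks and reuse labels at different times in different blocks.

**Lemma 7.** Let $Q\ge2$. Each node can be given, in each of $Q$ blocks, one of $Q^n$ linearly ordered labels, depending only on the failures so far, so that:

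1. nodes that are active at the same time have distinct labels in every block;
2. in all but at most $n$ blocks, a new node has a larger label than every surviving node.

*Proof.* We give each node a stamp in $\mathbb Z^n$. We maintain the property that any two active stamps are distinct, and differ by exactly $1$ in the first coordinate where they differ. The initial nodes are stamped one at a time, by the same rule as new nodes.

Let $A_0$ be the set of the other active stamps. For $l=1,\dots,n$, define the $l$-th coordinate $z_l$ of the new stamp as follows. If $A_{l-1}$ is empty, put $z_l=0$. Otherwise let $z_l$ be one more than the smallest $l$-th coordinate in $A_{l-1}$. In both cases, let $A_l$ consist of the stamps in $A_{l-1}$ whose $l$-th coordinate is $z_l$.

The stamps in $A_{l-1}$ agree in their first $l-1$ coordinates, so their $l$-th coordinates lie in $\{z_l-1,z_l\}$. Each step removes at least one stamp as long as any remain, so $A_n$ is empty. Thus the new stamp exceeds each active stamp by exactly $1$ in the first coordinate where they differ, and the property is preserved.

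In block $j\in\{0,\dots,Q-1\}$, add $j$ to every coordinate of the stamp and reduce modulo $Q$. Order the resulting words in $\{0,\dots,Q-1\}^n$ lexicographically. The first statement follows at once. The second holds in every block where the new word has no zero digit, and each coordinate is zero in exactly one block. ∎

Call a block *exceptional* for a new node if its word there has a zero digit. Our storage scheme encodes each block with an ordered code having $Q^n$ labels and parameters $(k_0,d_0,\alpha_0,\beta_0)$. In each block, a node with label $t$ stores $L_t$. During its repair, a helper with label $i$ sends $X_{it}$ in an ordinary block, and all of $L_i$ in an exceptional block.

The scheme stores $Q\alpha_0$ symbols per node, sends at most $Q\beta_0+n\alpha_0$ symbols per helper, and holds $Q\,\Phi_{k_0,d_0}(\alpha_0,\beta_0)$ symbols. For a fixed ratio $\alpha_0/\beta_0$, the overhead $n\alpha_0$ is negligible as $Q\to\infty$. Since $\Phi$ is continuous and homogeneous, the scheme approaches the rate $\Phi_{k_0,d_0}(\alpha,\beta)$ at any point $(\alpha,\beta)$.

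## VI. Active Omniscient Adversary

**Example 8.** Consider $\mathcal D(6,5,5)$ with $\alpha=2$, $\beta=1$ and $b=1$. The upper bound of [1] is $2+2+1=5$. The method of [4] would need an exact-repair code in which any three nodes can both repair another node and recover the file. By [7], such a code has rate at most $(4\alpha+6\beta)/3=14/3$. The ordered code of Example 4 reaches $5$.

### A. Results on the Omniscient Adversary

**Theorem 9 (Resiliency capacity).** For every DSS $\mathcal D(n,k,d)$, every operating point $(\alpha,\gamma)$ with $\gamma=d\beta$, and every $b$ with $2b<k$,
$$C_r(\alpha,\gamma)=\sum_{i=2b+1}^{k}\min\{(d-i+1)\beta,\ \alpha\}.$$
The same formula holds if Calvin may control any $b$ active nodes at a time.

### B. Proof of Theorem 9

The inequality $C_r(\alpha,\gamma)\le\sum_{i=2b+1}^{k}\min\{(d-i+1)\beta,\alpha\}$ is the resiliency upper bound of [1]. Random keys do not affect it, because decoding must succeed for each fixed value of the keys.

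The sum equals $\Phi_{k-2b,\,d-2b}(\alpha,\beta)$. To attain it, use the scheme of Section V-D with $k_0=k-2b$ and $d_0=d-2b$, and let all $d$ helpers send their messages.

In each block, an honest new node finds a value of the block that is consistent with at least $d-b$ of the messages received. It stores the data that its label prescribes for that value.

We show by induction that every honest node stores the correct data. If this holds before a repair, then at most $b$ messages are wrong, so the true value of the block is a candidate. Any other candidate produces the same messages as the true value at $d-2b$ or more helpers.

- In an ordinary block, these messages span $P_t$ by (O2). So both values give the same content $L_t$.
- In an exceptional block, the two values agree on $d-2b\ge k-2b$ nodes with distinct labels. So they are equal, by (O3).

A data collector decodes each block in the same way. A value consistent with $k-b$ of its $k$ nodes agrees with the true value on $k-2b$ nodes, and so is correct by (O3).

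The argument uses only that at most $b$ active nodes are dishonest at any time. This proves the second statement as well. ∎

**Remark 10 (Expurgation of malicious nodes).** An honest new node recovers $P_t$, so it can recompute every message that it should have received. It therefore identifies exactly the helpers that lied to it. The scheme of [1] produces a list of up to $2b$ suspects.

## VII. Passive Eavesdropper

Eve's $\ell$ downloads contain $\ell d\beta$ symbols, and for nodes created far apart in time these symbols need not overlap. In an ordered code they always do, since $X_{it}\subseteq P_i\cap P_t$ even if nodes $i$ and $t$ never meet. This saves $\binom\ell2\beta$ key symbols.

**Example 11.** Consider $\mathcal D(n,4,6)$ with $\alpha=5$, $\beta=1$ and $\ell=2$. The system holds $17$ symbols, and the upper bound of [1] is $7$. Masking all $12$ downloaded symbols would leave a rate of $5$. With an ordered code Eve sees only $11$ independent symbols, which leaves $6$. The next theorem shows that $6$ is the secrecy capacity.

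### A. Results on the Passive Eavesdropper

**Theorem 12 (Secrecy capacity).** For all parameters with $1\le\ell<k$,
$$C_s(\alpha,\gamma)\ \ge\ \max_{0\le\beta'\le\beta}\Psi(\alpha,\beta'). \tag{6}$$
Equality holds in each of the following cases.

1. $d-k+1\ge\ell(k-\ell-1)$, with $\alpha$ and $\beta$ arbitrary.
2. $\alpha\ge c\beta$ for some integer $1\le c\le d$ with $\binom c2\ge\ell d+\binom{d-k+1}2$. In this case $C_s(\alpha,\gamma)=\Psi(\alpha,\beta)$.

The first case gives the whole tradeoff whenever $d\ge k+k^2/4$. The second is aimed at high-rate systems. For $k=d$ it covers all $\alpha/\beta\ge\sqrt{2\ell d}+2$ in the range $1\le\alpha/\beta\le d$. The upper bounds are proved in the Appendix.

### B. Proof of the Lower Bound

For $0\le m\le k-\ell$, define
$$T_m=\sum_{z=m+\ell}^{k-1}(d-z),\qquad \Psi_m=m\alpha+(T_m-\ell m)\beta .$$
The number $\Psi_m$ results from choosing $\alpha-\ell\beta$ in the first $m$ terms of (2) and $(d-i+1)\beta$ in the others. Hence $\Psi=\min_m\Psi_m$.

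Helpers may always send less than $\beta$, and $\Psi(\alpha,\beta')$ is decreasing in $\beta'$ for $\beta'\ge\alpha/(r+\ell)$. Also, $\Psi$ does not depend on $\alpha$ when $\alpha\ge d\beta$. So it suffices to attain $\Psi(\alpha,\beta)$ when $(r+\ell)\beta\le\alpha\le d\beta$.

In this range, choose $0\le m\le k-\ell-1$ with $d-m\le\alpha/\beta\le d-m+1$. Then
$$\Phi_{k,d}(\alpha,\beta)-\sum_{z=0}^{\ell-1}(d-z)\beta=m\alpha+\sum_{z=m}^{k-1}(d-z)\beta-\sum_{z=0}^{\ell-1}(d-z)\beta=\Psi_m=\Psi(\alpha,\beta). \tag{7}$$

Use the scheme of Section V-D with $k_0=k$ and $d_0=d$. At most $\ell n$ blocks are exceptional for one of Eve's nodes. In every other block, her observation lies in a sum of at most $\ell$ spaces $P_t$. By Lemma 2, her whole observation lies in a subspace of dimension at most
$$\kappa=Q\sum_{z=0}^{\ell-1}(d-z)\beta_0+\ell n\,\Phi_{k,d}(\alpha_0,\beta_0).$$
This subspace is determined by the labels of her nodes. So the number of such subspaces is bounded, independently of the field and of the lifetime of the system.

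Over a large field, choose a space of linear functions, of dimension $Q\,\Phi_{k,d}(\alpha_0,\beta_0)-\kappa$, that meets all these subspaces trivially. As in [19], the source picks the vector to be encoded uniformly at random, subject to a basis of this space taking the value $S$. Linearly independent functions of a uniform vector are independent, so $I(S;D_E)=0$. As $Q\to\infty$, the rate approaches (7). ∎

## VIII. Conclusion

We have shown that the upper bound of Pawar, El Rouayheb and Ramchandran is the resiliency capacity of every distributed storage system. An omniscient adversary therefore does not remove the advantage of functional repair over exact repair. The same codes attain the secrecy capacity in the two ranges of Theorem 12.

Two questions remain open. We do not know whether (6) is tight outside these ranges. Our block length is also exponential in the number of labels, so the codes establish the capacity but are far from practical. It would be interesting to determine the shortest ordered codes that meet the cut-set bound.

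## Appendix

Throughout, entropies are divided by the block length. All failures and helpers are taken from a fixed set of $d+1$ positions, so each new node is helped by the other $d$. We write $Y_{i,v}$ for the message from node $i$ to node $v$.

If $K$ is a set of $k$ simultaneously active nodes, then secrecy and reconstruction give
$$R=H(S\mid D_E)\le H(C_K\mid D_E). \tag{8}$$

A code may vary the information content of its messages over time. Both proofs handle this by averaging over many cuts.

### A. Proof of Theorem 12, Case 1

Fix $0\le m\le k-\ell-1$, and put $w=k-\ell-m$, so that $T_m=wr+\binom w2$. Let a set $W$ of $m+r$ nodes never fail, and let the other $k-m$ positions fail cyclically. Name each new node by its time of creation. For $i\in W$ and $t>\ell$, put
$$h_{i,t}=H(Y_{i,t}\mid Y_{i,t-\ell},\dots,Y_{i,t-1})\in[0,\beta].$$

Fix $t\ge\ell$ and a set $O\subseteq W$ of size $m$. Take $E=\{t+1,\dots,t+\ell\}$ and $K=O\cup\{t+1,\dots,t+k-m\}$. The messages of a node are functions of its content, so for $i\in W$,
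$$H(C_i\mid D_E)\le\alpha-H(Y_{i,t+1},\dots,Y_{i,t+\ell})\le\alpha-\sum_{s=1}^\ell h_{i,t+s}. \tag{9}$$

Given $D_E$ and $C_O$, the last $w$ nodes of $K$ are determined by the messages they receive from outside $K$. These are the messages from $W\setminus O$, together with $\binom w2$ messages from nodes that are about to fail. By (8),
$$R\le\sum_{i\in O}\Big(\alpha-\sum_{s=1}^{\ell}h_{i,t+s}\Big)+\sum_{i\in W\setminus O}\ \sum_{s=\ell+1}^{k-m}h_{i,t+s}+\binom w2\beta .$$

Let $\eta\in[0,\beta]$ be a limit point of the averages of $h_{i,t}$ over $i\in W$ and over growing initial intervals of time. Averaging over $O$ and $t$ gives
$$R\le m(\alpha-\ell\eta)+wr\eta+\binom w2\beta . \tag{10}$$
By hypothesis $wr\ge r\ge\ell m$, so the right side is nondecreasing in $\eta$. Hence $R\le\Psi_m$.

Put $\beta^*=\alpha/(r+\ell)$. If $\beta\le\beta^*$, then $\Psi(\alpha,\beta)=\Psi_m$ for some $m\le k-\ell-1$, and we are done.

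If $\beta>\beta^*$, take $m=k-\ell-1$, so that $w=1$. For the same failure sequence we may also let $K$ consist of $E$ and $k-\ell$ nodes of $W$. Averaging (8) and (9) then gives
$$R\le(k-\ell)(\alpha-\ell\eta).$$
This bound decreases in $\eta$, while (10) does not decrease. Both equal $\Psi(\alpha,\beta^*)$ at $\eta=\beta^*$. Therefore $R\le\Psi(\alpha,\beta^*)$. ∎

### B. Proof of Theorem 12, Case 2

Since $\alpha\ge c\beta$, we have $\Psi(\alpha,\beta)=\Psi_m$ for some $m\le d-c$. The hypothesis gives $\binom{d-m}2\ge\ell d+\binom r2$. This forces $d-m>\ell$, and it can be rewritten as
$$\binom{d-m-\ell}2-\binom r2\ \ge\ \ell m+\binom{\ell+1}2 .$$
The right side is positive, so $m+\ell+2\le k$, and the inequality says that
$$T_{m+1}\ge\sum_{z=m+1}^{m+\ell}z . \tag{11}$$
We show that $R\le\Psi_m$.

*Deficits.* Let $Z$ be a set of at least $m$ helpers of a new node $v$. Let $G(Z)$ consist of the contents of the $m$ oldest nodes of $Z$ and the downloads of the other nodes of $Z$. Initial nodes are ordered by index. If $Z\subseteq Z'$, then $G(Z')$ determines $G(Z)$. For a helper $i\notin Z$, define
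$$\delta_v(i,Z)=\beta-H(Y_{i,v}\mid G(Z))\in[0,\beta].$$
Let $\Delta_v(z)$ be the average of $\delta_v(i,Z)$ over all pairs with $|Z|=z$ and $i\notin Z$. Since conditioning reduces entropy, $\Delta_v(z)$ is nondecreasing in $z$.

*The cut.* Let $K=\{v_1,\dots,v_k\}$ be simultaneously active replacement nodes, listed from oldest to youngest. Put $Z_z=\{v_1,\dots,v_z\}$. All nodes of $Z_z$ were helpers of $v_{z+1}$. Take $E=\{v_{m+2},\dots,v_{m+\ell+1}\}$. By (8) and the chain rule,
$$R\le m\alpha+\sum_{z=m}^{k-1}H(D_{v_{z+1}}\mid G(Z_z))-\sum_{z=m+1}^{m+\ell}H(D_{v_{z+1}}\mid D_{E\cap Z_z}). \tag{12}$$

Fix $z$, and write $v=v_{z+1}$ and $Z=Z_z$. If $v\notin E$, its contribution to (12) is
$$H(D_v\mid G(Z))\le(d-z)\beta-\sum_{i\notin Z}\delta_v(i,Z). \tag{13}$$

If $v\in E$, put $A=E\cap Z$, so that $Z\setminus A$ consists of the $m+1$ oldest nodes of $Z$. The contribution of $v$ is $-I(D_v;G(Z)\mid D_A)$.

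The messages from $Z\setminus A$ to $v$ are functions of both $D_v$ and $G(Z)$. Moreover, for $i\in Z\setminus A$, the variable $G(Z\setminus\{i\})$ determines $D_A$ and the messages from the rest of $Z$. Therefore
$$I(D_v;G(Z)\mid D_A)\ge\sum_{i\in Z\setminus A}H\big(Y_{i,v}\mid G(Z\setminus\{i\})\big)\ge(m+1)\beta-\sum_{i\in Z}\delta_v(i,Z\setminus\{i\}). \tag{14}$$

The terms that do not involve $\delta$ add up to
$$m\alpha+\big(d-m+T_{m+1}-\ell(m+1)\big)\beta=\Psi_m .$$

*Averaging.* At each time, let an independent and uniformly chosen one of the $d+1$ positions fail. At time $t$, choose $K$ uniformly among the $k$-subsets of the $d+1$ active nodes.

Consider the node $v$ created at time $s$, and condition on the failures up to that time. Let $\pi_z(j)$ be the probability that $v$ is the node $v_{z+1}$ of the set $K$ chosen at time $s+j$. Later failures and the choice of $K$ treat the helpers of $v$ symmetrically. So $\pi_z(j)$ depends neither on $s$ nor on the past, and given this event, $Z_z$ is a uniform $z$-subset of the helpers of $v$.

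The probability that an initial node is still active in these positions at time $t$ tends to zero. Hence $\sum_{j\ge0}\pi_z(j)=1$ for each $z$.

Now take expectations in (12)–(14) and average over $t=1,\dots,t_0$. All terms are bounded, and as $t_0\to\infty$ almost every repair receives total weight $1-o(1)$ in each position $z$. Let $\Delta(z)$ be the expected average of $\Delta_v(z)$ over the first $t_0$ repairs. We obtain
$$R\le\Psi_m-(d-m)\Delta(m)-\sum_{z=m+\ell+1}^{k-1}(d-z)\Delta(z)+\sum_{z=m+1}^{m+\ell}z\,\Delta(z-1)+o(1).$$

The function $\Delta$ is nonnegative and nondecreasing. So the first sum is at least $T_{m+1}\Delta(m+\ell)$, and by (11) the second sum is at most this amount. Hence $R\le\Psi_m$. ∎
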